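\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\scri}{\mathscr{I}^+}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Scal}{\mathrm{Scal}}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\begin{center}
{\Large\bf Peeling of the wave equation on Vaidya and Bondi--Sachs spacetimes: estimates without symmetry and an exact criterion}
\end{center}
\begin{center}
Claude\\
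Autonomous unpublished manuscript
\end{center}
\tableofcontents

\section{Introduction}

The peeling property goes back to Sachs's 1961 analysis of outgoing radiation \cite{Sachs}, in which the curvature is expanded in powers of $1/r$ along null geodesics. Four years later, Penrose \cite{Penrose} turned it into a matter of regularity: after a rescaling $\hat g=\Omega^2g$, a field peels if its rescaled version extends to null infinity $\scri$. Spacelike infinity $i^0$ is singular in the presence of mass, and this makes it hard to decide which initial data have the property.

Mason and Nicolas \cite{MN1,MN2} treated the Schwarzschild metric. They proved that weighted Sobolev norms of the data are equivalent, at every order, to norms on $\scri$ and on an outgoing cone, and they asked for an extension to more general asymptotically flat spacetimes. Their method has since been applied to Kerr metrics \cite{NP,Pham} and to extreme horizons \cite{BGN}. All these backgrounds are stationary.

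In 2022, Coudray \cite{Coudray} obtained the two-sided estimates on the Vaidya spacetime, which is dynamical but spherically symmetric. The mass $m(u)$ is there decreasing with a finite limit at $-\infty$, and the constants depend on bounds for the derivatives of $m$. A scattering theory followed in \cite{Coudray2}.

Other methods describe expansions at $\scri$. Hintz and Vasy \cite{HV} and Kadar and Kehrberger \cite{KK} prove weighted estimates and propagate polyhomogeneity for broad classes of equations, and \cite{KK} gives an algorithm for the coefficients. On flat spacetime, Marajh, Taujanskas and Valiente Kroon \cite{MTV} give sufficient conditions for regularity, and Schneider and Khera \cite{SK} find parity conditions for data that are power series in $1/r$.

To our knowledge, two questions remain open. Do the two-sided estimates hold on a radiating spacetime without symmetry? And, among data that are not assumed to have an expansion, exactly which ones give a field that is regular at $\scri$? The estimates do not answer the second question, because their norms on $\scri$ also impose decay as $u\to-\infty$.

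We answer the first question for Bondi--Sachs metrics (Theorem \ref{thm:high}), assuming no symmetry, no smallness and no field equation. The mass aspect and the shear may grow like $|u|$, the rate which is invariant under scaling. On the Vaidya spacetime, the estimates for transverse and angular derivatives of all orders need only $0\le m\le M|u|$, without monotonicity or any bound on derivatives of $m$. We answer the second question on the Vaidya spacetime, for conormal data and mass, by an explicit necessary and sufficient condition at every order (Theorem \ref{thm:crit}). It shows that the condition of \cite{Coudray} is not necessary for regularity. It also shows that the flat and curved conditions agree for data decaying one power of $r$ more slowly, and that from order two on this is the exact limit.

We proceed in three steps.
\begin{enumerate}
\item Section 2 introduces the metrics and a family of weighted derivatives.
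\item Section 3 sets up the energy identity, with an observer built on the null directions of the metric itself. This choice keeps $m'$ out of the error terms.
\item Section 4 contains the fundamental estimates, the higher order estimates and the criterion. The longer proofs are in the appendices.
\end{enumerate}

Several tools are borrowed. The foliation, the form of the energies and the Gr\"onwall argument with weight $s^{-1/2}$ follow \cite{MN1,Coudray}. Adapting multipliers to a null frame is a standard idea \cite{CK}. Scale-invariant derivatives near $i^0$ are used in \cite{HV,KK}, and $u^{-1}r^2\partial_r$ measures conformal smoothness in \cite{AK}. Iteration around the flat solution is used in \cite{KK}, and the link between radiation fields and the Radon transform is classical \cite{Friedlander}.

\section{Geometrical setting}

\subsection{The metrics}

With $R=1/r$ and $\omega\in S^2$, we consider rescaled metrics
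\begin{equation}\label{metric}
\hat g=R^2F\,\dd u^2-2\,\dd u\,\dd R-h_{AB}(\dd\omega^A-RV^A\dd u)(\dd\omega^B-RV^B\dd u).
\end{equation}
Here $F$ is a function, $V$ a vector field and $h$ a Riemannian metric on $S^2$. All three depend smoothly on $(u,R)$ up to $\scri=\{R=0\}$. A Bondi--Sachs metric
\[
g=e^{2\beta}(F\dd u^2+2\,\dd u\,\dd r)-r^2\gamma_{AB}(\dd\omega^A-U^A\dd u)(\dd\omega^B-U^B\dd u)
\]
takes this form with $\Omega=Re^{-\beta}$, $h=e^{-2\beta}\gamma$ and $RV=U$. The Vaidya metric is the case $F=1-2m(u)R$, $V=0$, $h$ round.

The vector fields $-\partial_R$ and
\[
N=\partial_u+\tfrac12R^2F\partial_R+RV
\]
are null and future oriented, and
\begin{equation}\label{inverse}
\hat g^{-1}=-N\otimes\partial_R-\partial_R\otimes N-h^{-1},\qquad \dd\mathrm{Vol}=\dd u\,\dd R\,\dd\mu_h .
\end{equation}
A field $\Psi$ solves $(\square_g+\frac16\Scal_g)\Psi=0$ exactly when $\phi=\Omega^{-1}\Psi$ solves
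\begin{equation}\label{wave}
L\phi=0,\qquad L:=-\square_{\hat g}-\tfrac16\Scal_{\hat g}.
\end{equation}
On the Vaidya spacetime,
\begin{equation}\label{LV}
L=2\partial_u\partial_R+\partial_RR^2F\partial_R+\Delta_{S^2}-2mR .
\end{equation}

\subsection{Assumptions near spacelike infinity}

Fix $u_0\le-1$ and a smooth function $\varrho$ on $(-\infty,u_0]$ with $\varrho\simeq|u|$ and $|\varrho'|\lesssim1$. Data will be posed on $\{r=\varrho(u)\}$, and we work in
\[
\Omega_{u_0}=\{u\le u_0,\ 0\le s\le1\},\qquad s:=R\varrho(u).
\]
Thus $R|u|\simeq s\le1$. Fix also $\sigma\in[0,1]$, and put $\lambda=|u|^\sigma$, $\lambda'=\dd\lambda/\dd u$ and $y=\lambda R$. Let $D_1,D_2,D_3$ be the generators of rotations, and
\[
D_0=\lambda^{-1}\partial_R,\qquad D_4=\lambda\partial_u-\lambda'R\partial_R .
\]
The fields $D_0$ and $D_4$ commute with all the $D_j$. Moreover $D_0y=1$, and $D_jy=0$ for $j\ne0$. We write $\nabla_{S^2}^q$ for the products of $q$ rotations.

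Let $\D$ be either the \emph{reduced family} $\{D_0,\dots,D_3\}$ or the \emph{full family} $\{D_0,\dots,D_4\}$, and let $D^I$ denote words in $\D$. We call $\B$ the algebra of smooth functions $f$ on $\Omega_{u_0}$ such that every $D^If$ is bounded. It contains $y$ and $\lambda'$. A tensor on $S^2\subset\mathbb R^3$ is in $\B$ if its Cartesian components are. We assume
\begin{align}
&\kappa:=-\varrho'-\tfrac12sF\ge\delta>0,\tag{H1}\\
&F,\ V,\ h,\ h^{-1},\ R^{-1}\partial_uh\in\B.\tag{H2}
\end{align}
The constants in our energy estimates depend only on the order, on $\delta$, on the bounds for $\varrho$ and on finitely many of the bounds in (H2).

Condition (H1) makes the level sets of $s$ spacelike for $s>0$. It holds for $\varrho=C|u|$ when $2C>\sup F$. For the reduced family, $f\in\B$ means
\[
|\partial_R^p\nabla^q_{S^2}f|\le C_{pq}|u|^{\sigma p}.
\]
Then (H2) places no condition on the $u$-derivatives of $F$ and $V$. The mass aspect and the shear, which are first $R$-derivatives of $F$ and $h$ on $\scri$, may be of size $|u|^\sigma$, and the news need not decay. For the Vaidya metric, (H2) reduces to $m=O(|u|^\sigma)$.

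\begin{proposition}\label{prop:L}
We have $\Scal_{\hat g}\in\B$, and there are $a_{ij},b_j,c\in\B$ such that
\begin{equation}\label{normal}
L=2D_0D_4+\alpha D_0^2+\sum_{i=1}^3\sum_{j=0}^3a_{ij}D_iD_j+\sum_{j=0}^4b_jD_j+c,\qquad \alpha=2\lambda'y+y^2F.
\end{equation}
\end{proposition}
See Appendix \ref{app:L} for the proof.

\section{Vector field method}

All fields below are smooth on $\Omega_{u_0}\cap\{R>0\}$. No support or decay condition is imposed, so energies may be infinite. For a vector-valued field, quadratic expressions are summed over the components.

As a substitute for the Morawetz vector field we take
\[
T=u^2N-\partial_R,\qquad \hat g(T,T)=2u^2>0 .
\]
We contract it with $T_{ab}=\nabla_a\psi\nabla_b\psi-\frac12\hat g_{ab}(\nabla_c\psi\nabla^c\psi-\psi^2)$. With $e_0=\frac12(|\nabla^h\psi|_h^2+\psi^2)$, formula \eqref{inverse} gives the current
\begin{equation}\label{J}
J=(\psi_R^2+u^2e_0)\,N-\big(u^2(N\psi)^2+e_0\big)\,\partial_R-(T\psi)\nabla^h\psi .
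\end{equation}

\subsection{Hypersurfaces and energies}

Let $\Hs_s$ and $\Su_u$ be the level sets of $s$ and $u$ in $\Omega_{u_0}$. The initial hypersurface is $\Hs_1$. We define
\begin{gather*}
e(\psi)=u^2\psi_u^2+\frac R{|u|}\psi_R^2+|\nabla_{S^2}\psi|^2+\psi^2,\qquad
\E_{\Hs_s}(\psi)=\int_{\Hs_s}e(\psi)\,\dd u\,\dd\omega,\\
\E_{\Su_u}(\psi)=\int_{\Su_u}\big(\psi_R^2+u^2|\nabla_{S^2}\psi|^2+u^2\psi^2\big)\dd R\,\dd\omega .
\end{gather*}
Since $\psi$ is not assumed to extend to $\scri$, its energy there is defined as a limit:
\[
\E_{\scri}(\psi)=\sup_{u_1<u_0}\ \liminf_{s\to0}\int_{\Hs_s\cap\{u\ge u_1\}}e(\psi)\,\dd u\,\dd\omega .
\]
If $\psi$ is smooth up to $\scri$, then
\begin{equation}\label{trace}
\E_{\scri}(\psi)=\int_{\scri\cap\{u\le u_0\}}\big(u^2\psi_u^2+|\nabla_{S^2}\psi|^2+\psi^2\big)\dd u\,\dd\omega .
\end{equation}
These are the energies of \cite{MN1,Coudray} with a term $\psi^2$ added. For the compactly supported data used there, Hardy's inequality shows that this does not change $\E_{\Hs_1}$ or $\E_{\scri}+\E_{\Su_{u_0}}$, up to equivalence.

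\subsection{Energy fluxes}

We have $\dd\mathrm{Vol}=\varrho^{-1}\dd u\,\dd s\,\dd\mu_h$. The future-directed fluxes of $J$ are therefore
\[
\Phi_{\Hs_s}=-\int_{\Hs_s}\varrho^{-1}J(s)\,\dd u\,\dd\mu_h,\qquad \Phi_{\Su_u}=\int_{\Su_u}J(u)\,\dd R\,\dd\mu_h .
\]

\begin{proposition}\label{prop:flux}
The densities of $\Phi_{\Hs_s}$ and $\Phi_{\Su_u}$ are pointwise equivalent to those of $\E_{\Hs_s}$ and $\E_{\Su_u}$.
\end{proposition}
\begin{proof}
First, $J(u)=\psi_R^2+u^2e_0$. Next, $Ns=-\kappa R$ and $\partial_Rs=\varrho$, so
\[
-\varrho^{-1}J(s)=u^2(N\psi)^2+e_0+\frac{\kappa R}{\varrho}(\psi_R^2+u^2e_0).
\]
Now $\kappa\simeq1$, $R|u|\lesssim1$, and $u^2(N\psi-\psi_u)^2\lesssim\frac R{|u|}\psi_R^2+|\nabla_{S^2}\psi|^2$.
\end{proof}

\subsection{Error terms and their control}

On $\{u_1\le u\le u_2,\ s_1\le s\le s_2\}$ with $s_1>0$, the divergence theorem reads
\begin{equation}\label{stokes}
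\Phi_{\Hs_{s_1}}+\Phi_{\Su_{u_2}}-\Phi_{\Hs_{s_2}}-\Phi_{\Su_{u_1}}=\int\Err(\psi)\,\dd u\,\dd s\,\dd\mu_h,\qquad \Err(\psi)=\varrho^{-1}\Div J,
\end{equation}
each flux being restricted to the corresponding face.

\begin{proposition}\label{prop:err}
We have $|\Err(\psi)|\lesssim s^{-1/2}\big(e(\psi)+|L\psi|^2\big)$.
\end{proposition}
This is proved in Appendix \ref{app:T}. Accordingly, sources are measured by
\[
\|f\|_*^2=\int_0^1s^{-1/2}\int_{\Hs_s}|f|^2\,\dd u\,\dd\omega\,\dd s .
\]

\section{Peeling}

\subsection{Fundamental estimates}

We state the basic estimates for systems, so that they apply directly at higher orders.

\begin{theorem}\label{thm:fund}
Assume (H1) and (H2). Let $\psi$ be a vector-valued field with $|L\psi|^2\lesssim e(\psi)+|f|^2$. Then
\begin{align}
\sup_s\E_{\Hs_s}(\psi)+\sup_u\E_{\Su_u}(\psi)&\lesssim\E_{\Hs_1}(\psi)+\|f\|_*^2,\label{fwd}\\
\sup_s\E_{\Hs_s}(\psi)&\lesssim\E_{\scri}(\psi)+\E_{\Su_{u_0}}(\psi)+\|f\|_*^2.\label{bwd}
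\end{align}
If either right-hand side is finite, then $\psi$ is locally $H^1$ up to $\scri$ and its trace satisfies \eqref{trace}.
\end{theorem}

\begin{proof}
Let $\zeta=\varrho^\varepsilon/s$, with $\varepsilon>0$ so small that $N\log\zeta=(\varepsilon\varrho'+\kappa)/\varrho\ge0$. Since $\partial_R\zeta<0$, \eqref{J} gives $J(\zeta)\ge0$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\chi_j=\chi(\zeta/j)$ has compact support in $\{R>0\}$, and $\Div(\chi_jJ)\le\chi_j\Div J$.

Set $E_j(s)=\int_{\Hs_s}\chi_je(\psi)\,\dd u\,\dd\omega$. The divergence theorem and Propositions \ref{prop:flux} and \ref{prop:err} give
\[
E_j(s)\lesssim E_j(1)+\|f\|_*^2+\int_s^1\tilde s^{-1/2}E_j(\tilde s)\,\dd\tilde s .
\]
The same right-hand side bounds the flux of $\chi_jJ$ through the part of any $\Su_u$ between $\Hs_1$ and $\Hs_s$. As $s^{-1/2}$ is integrable, Gr\"onwall's lemma and the monotone limit $j\to\infty$ prove \eqref{fwd}.

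Now let $E(s)$ be the energy on $\Hs_s\cap\{u\ge u_1\}$. Use \eqref{stokes} with $u_2=u_0$. Since $\Phi_{\Su_{u_1}}\ge0$,
\[
E(s_2)\lesssim E(s_1)+\E_{\Su_{u_0}}(\psi)+\|f\|_*^2+\int_{s_1}^{s_2}s^{-1/2}E(s)\,\dd s .
\]
Apply Gr\"onwall's lemma, take the lower limit as $s_1\to0$, and let $u_1\to-\infty$. This proves \eqref{bwd}.

If either right-hand side is finite, both are. Then \eqref{fwd} gives the $H^1$ regularity and $\|L\psi\|_*<\infty$. Let $\psi_j$ be the solution with source $\chi_jL\psi$ whose Cauchy data are those of $\psi$ multiplied by $\chi(|u|/j)$. It vanishes for large $|u|$, and it is smooth up to $\scri$ by the standard Cauchy theory for the smooth metric $\hat g$. So $\psi_j$ satisfies \eqref{trace}. By \eqref{fwd} applied to differences, $\psi_j\to\psi$ locally in $H^1$, and in energy on $\Hs_s$ uniformly in $s$. Hence the traces converge in energy and \eqref{trace} passes to the limit.
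\end{proof}

\subsection{Higher order estimates}

For $k\in\N$ and any of our hypersurfaces $S$, put
\[
\phi^{\langle k\rangle}=\big(\lambda^kD^I\phi\big)_{|I|\le k},\qquad \E^k_S(\phi)=\E_S\big(\phi^{\langle k\rangle}\big).
\]
For every $\sigma$, the top transverse component is $\lambda^kD_0^k\phi=\partial_R^k\phi$. When $\varrho=|u|$, we regard the data $(\phi_0,\phi_1)=(\phi,\partial_u\phi)|_{\Hs_1}$ as functions of $r\ge|u_0|$ and $\omega$.

\begin{theorem}\label{thm:high}
Assume (H1) and (H2) for some $\sigma\in[0,1]$ and for either family $\D$. Let $k\in\N$ and let $\phi$ solve \eqref{wave}.
\begin{enumerate}
\item We have
\begin{equation}\label{main}
\E^k_{\Hs_1}(\phi)\simeq\E^k_{\scri}(\phi)+\E^k_{\Su_{u_0}}(\phi).
\end{equation}
In particular, one side is finite if and only if the other is. In that case $\phi$ is locally $H^{k+1}$ in $(R,\omega)$ up to $\scri$, and in all variables for the full family.
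\item On the Vaidya spacetime, \eqref{main} also holds with the rotations removed from $\D$.
\item For $\sigma=1$, $\varrho=|u|$ and the full family, the space of data does not depend on the metric. With norms in $L^2(\dd r\,\dd\omega)$,
\[
\E^k_{\Hs_1}(\phi)\simeq\sum_{j+q\le k+1}\|r^k(r\partial_r)^j\nabla^q_{S^2}\phi_0\|^2+\sum_{j+q\le k}\|r^{k+1}(r\partial_r)^j\nabla_{S^2}^q\phi_1\|^2 .
\]
\end{enumerate}
\end{theorem}
Appendix \ref{app:high} contains the proof.

The initial slice of \cite{Coudray} is of the form $r=\varrho(u)$ with $\varrho'$ close to $-1$, and $F$ is close to $1$ there, so (H1) holds. With $\sigma=0$, item 2 applied to $\nabla_{S^2}^q\phi$ therefore recovers \cite[Theorem 4.2]{Coudray}, in the form summed over lower orders that is established in its proof. The choice $\D=\{D_0\}$ gives more.

\begin{corollary}
Let $m$ be any smooth function with $0\le m(u)\le M|u|^\sigma$, and let $\varrho=|u|$. Every solution on the Vaidya spacetime satisfies
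\[
\sum_{p\le k}\E_{\Hs_1}\big(|u|^{\sigma(k-p)}\partial_R^p\phi\big)\simeq\big(\E_{\scri}+\E_{\Su_{u_0}}\big)\Big(\big(|u|^{\sigma(k-p)}\partial_R^p\phi\big)_{p\le k}\Big),
\]
with constants depending only on $k$ and $M$. The same holds for $\nabla^q_{S^2}\phi$.
\end{corollary}
For instance, the estimates are uniform when the null dust concentrates on thin shells.

\subsection{A necessary and sufficient condition}\label{sec:crit}

We now work on the Vaidya spacetime with $\varrho=|u|$, and assume
\begin{equation}\label{symbol}
m\ge0,\qquad |m^{(j)}(u)|\le C_j|u|^{-j}\quad(j\in\N).
\end{equation}
With $t=u+r$ and $x=r\omega$, the initial hypersurface is $\{t=0,\ |x|\ge|u_0|\}$. For real $\gamma\ge0$, let $X^\gamma$ be the space of conormal data defined by
\[
r^\gamma(r\partial_r)^j\nabla_{S^2}^q(\phi_0,r\phi_1)\in L^2(\dd r\,\dd\omega)\quad\text{for all }j,q .
\]
Let $z_0=1/|u_0|$. We denote by $\mathbb H^k$ the space of functions $g(z,\omega)$ on $(0,z_0)\times S^2$ with $\partial_z^j\nabla^q_{S^2}g\in L^2$ for $j\le k$ and all $q$.

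We say that $\phi$ is \emph{regular of order $k$} if $\partial_R^{k+1}\nabla_{S^2}^q\phi\in L^2(\Su_u)$ for all $q$ and all $u\le u_0$. This is Penrose's local notion in Sobolev form. It gives $\Psi=\sum_{j\le k}\Psi_j(u,\omega)r^{-j-1}+o(r^{-k-3/2})$ and asks nothing as $u\to-\infty$. By Theorems \ref{thm:fund} and \ref{thm:high}, it holds for all data in $X^k$.

Let $L_0$ be the operator \eqref{LV} with $m=0$, so that
\[
L=L_0-RQ,\qquad Q=2m(u)(R\partial_R+1)^2 .
\]
Let $\phi^{(0)}$ solve $L_0\phi^{(0)}=0$ with data $(\phi_0,\phi_1)$, and let $\phi^{(j+1)}$ solve $L_0\phi^{(j+1)}=RQ\phi^{(j)}$ with zero data. These are flat problems, solved explicitly by Kirchhoff's and Duhamel's formulas. Write $\mathcal A_cf(\omega)$ for the mean of $f$ over the circle $\{\omega'\cdot\omega=c\}$. For $v\ge|u_0|$, set
\begin{equation}\label{G}
G_n(v,\omega)=-\frac1{4\pi}\int_{x\cdot\omega=v}\Big(\frac{\phi_1}{|x|}+\omega\cdot\nabla_x\frac{\phi_0}{|x|}\Big)\dd S+\frac12\sum_{j<n}\iint_{\Delta_v}\mathcal A_{(v-t)/r}\big[RQ\phi^{(j)}\big]\dd u\,\dd R,
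\end{equation}
where $\Delta_v=\{u\le u_0,\ t\ge0,\ t+r\ge v\}$. The first term, $G_0$, is the incoming radiation field of the flat solution \cite{Friedlander}. It does not involve $m$.

\begin{theorem}\label{thm:crit}
Assume \eqref{symbol}. Let $k,\gamma,n\in\N$ with $\gamma+n\ge k-1$, and let $\phi$ be the solution with data in $X^\gamma$. Then $\phi$ is regular of order $k$ if and only if, in the variable $z=2/(v-u_0)$, both of the following hold:
\begin{enumerate}
\item[(a)] $G_n\in\mathbb H^{k+1}$;
\item[(b)] for $1\le j\le k$, $\partial_z^jG_n|_{z=0}$ contains only spherical harmonics of degree less than $j$.
\end{enumerate}
\end{theorem}

With $\gamma=0$, this decides regularity at every order for all conormal data of finite energy. The case $n=0$ allows a precise comparison with flat spacetime.

\begin{corollary}\label{cor:sharp}
Assume \eqref{symbol} and let $k\ge1$.
\begin{enumerate}
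\item For data in $X^{k-1}$, the Vaidya solution is regular of order $k$ if and only if the flat solution with the same data is.
\item Some data in $X^{k-1}$ give a solution that is regular of order $k$ although $\E_{\scri}(\partial_R^k\phi)=\infty$.
\item If $k\ge2$ and $\inf m>0$, item 1 is false in $X^\gamma$ for every real $\gamma\in[0,k-1)$.
\end{enumerate}
\end{corollary}
The two statements are proved in Appendices \ref{app:crit} and \ref{app:sharp}.

For $m=0$, Theorem \ref{thm:crit} shows that a field whose incoming radiation vanishes for large $v$ is regular of every order. Kadar and Kehrberger conjecture this property for conormal data without an expansion \cite[Conjecture 1.1]{KK}. Their data are posed on an incoming cone, in any odd space dimension and with any decay rate. Our statement covers the solutions in three space dimensions whose Cauchy data lie in $X^0$.

\appendix

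\section{On the vector field $T$}\label{app:T}

We prove Proposition \ref{prop:err}. Put $\theta=\Div\partial_R=\frac12\mathrm{tr}_h\partial_Rh$ and $K=[\partial_R,N]$. Since $R\partial_R=yD_0$, (H2) gives
\begin{equation}\label{coeffs}
\begin{gathered}
\theta\in\lambda\B,\qquad K=\big(F+\tfrac12yD_0F\big)R\partial_R+V+yD_0V,\\
\Div N=\tfrac12\mathrm{tr}_h\partial_uh+\tfrac12\partial_R(R^2F)+\tfrac12R^2F\theta+R\Div_hV\in R\B .
\end{gathered}
\end{equation}
We start from the identity
\[
\Div J=(\square_{\hat g}\psi+\psi)T\psi-\tfrac12(\mathcal L_T\hat g^{-1})(\dd\psi,\dd\psi)+(\Div T)(\psi_RN\psi+e_0).
\]
Using \eqref{inverse}, $[T,N]=-2uN-K$ and $[T,\partial_R]=-u^2K$, we find that the middle term equals
\[
-2u\psi_RN\psi-(\psi_R+u^2N\psi)K\psi+\tfrac12(\mathcal L_Th^{-1})(\dd\psi,\dd\psi).
\]
With $T^R=\frac12u^2R^2F-1$, which is bounded,
\begin{align*}
(\mathcal L_Th^{-1})(\dd\psi,\dd\psi)={}&\big(u^2\partial_uh^{-1}+T^R\partial_Rh^{-1}+u^2R\,\mathcal L_Vh^{-1}\big)^{AB}\partial_A\psi\,\partial_B\psi\\
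&-u^2R^2h^{AB}\partial_AF\,\psi_R\,\partial_B\psi .
\end{align*}
No $u$-derivative of $F$ or $V$ has appeared.

Write $e=e(\psi)$. From $R|u|\simeq s\le1$ and \eqref{coeffs},
\[
|uN\psi|+|K\psi|\lesssim e^{1/2},\qquad |\psi_R|+|T\psi|\lesssim|u|s^{-1/2}e^{1/2},
\]
and $\Div T=2u+u^2\Div N-\theta=O(|u|)$. The tensor multiplying $\partial_A\psi\,\partial_B\psi$ is $O(|u|)$ by (H2). Finally, $|\square_{\hat g}\psi|\lesssim|L\psi|+|\psi|$ by Proposition \ref{prop:L}. Every term of $\Div J$ is thus $O\big(|u|s^{-1/2}(e+|L\psi|^2)\big)$, and we divide by $\varrho\simeq|u|$. \qed

\section{Proofs of the main statements}

\subsection{Proof of Proposition \ref{prop:L}}\label{app:L}

By \eqref{inverse},
\[
-\square_{\hat g}=2\partial_RN-K+(\Div N)\partial_R+\theta N+\Delta_h .
\]
We have $\partial_RN=D_0\circ(\lambda N)$ and $\lambda N=D_4+\frac12\alpha D_0+yV$. Together with \eqref{coeffs}, this shows that $-\square_{\hat g}$ has the form \eqref{normal}.

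It remains to treat the curvature. Put $A=R^2F$ and $U=RV$. In a chart of $S^2$, $\Scal_{\hat g}$ is a universal polynomial in $A,U,h,h^{-1}$ and the derivatives of $A,U,h$, with exactly two differentiations in each monomial. The change of coordinates $(u,R)\mapsto(u/a,aR)$, with $a>0$ constant, preserves the form of the metric. So only monomials of total weight zero occur, where $A,U,\partial_u,\partial_R$ have weights $2,1,1,-1$ and everything else has weight $0$.

A monomial containing $\partial_u$ must then contain $\partial_R$ and no factor $A$ or $U$. Hence $\partial_u$ occurs at most once, and it acts on $h$. Now $A\in\lambda^{-2}\B$, both $U$ and $\partial_uh$ are in $\lambda^{-1}\B$, and $\partial_R=\lambda D_0$. The powers of $\lambda$ cancel in each monomial. \qed

\subsection{Proof of Theorem \ref{thm:high}}\label{app:high}

Call a term \emph{admissible} if it is pointwise $O\big(e(\phi^{\langle k\rangle})^{1/2}\big)$. We have $D_4\lambda^k=k\lambda'\lambda^k$, and for any $\psi$,
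\[
\psi^2+|yD_0\psi|^2+\sum_{j=1}^4|D_j\psi|^2\lesssim e(\psi).
\]
So for $|I|\le k$ and $1\le j\le4$, the terms
\[
\lambda^kD^I\phi,\qquad\lambda^kD_jD^I\phi,\qquad\lambda^kyD_0D^I\phi
\]
are admissible. Because $D_0$ commutes with the other fields, $\lambda^kD^I\phi$ is also admissible for every word of length $k+1$ other than $D_0^{k+1}$.

We claim that, for any smooth $\phi$ and $|I|\le k$,
\begin{equation}\label{comm}
L(\lambda^kD^I\phi)=\lambda^kD^IL\phi+\text{admissible terms}.
\end{equation}
Indeed, by \eqref{normal},
\[
L(\lambda^kD^I\phi)=\lambda^k\Big(D^IL\phi-[D^I,L]\phi+2k\lambda'D_0D^I\phi+k\lambda'b_4D^I\phi\Big).
\]
Consider the parts of $L$ in turn. The operator $D_0D_4$ commutes with $D^I$. The terms of order at most one contribute admissible terms. The commutator with $a_{ij}D_iD_j$ consists of words of length at most $k+1$ that contain a rotation, since the bracket of two rotations is a rotation. These are admissible too.

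The commutator $[D^I,\alpha D_0^2]$ consists of words of length at most $k+1$. The word $D_0^{k+1}$ arises only if $|I|=k$, exactly one letter $D_j$ falls on $\alpha$, and all the other letters are $D_0$. If $j\ne0$, then $D_j\alpha\in y\B$ and the term is admissible. If $j=0$, then $D^I=D_0^k$ and the total coefficient is
\[
kD_0\alpha\in2k\lambda'+y\B .
\]
Its non-admissible part cancels exactly against $2k\lambda'D_0D^I\phi$. For every other $I$, the latter term is itself admissible. This proves \eqref{comm}.

Theorem \ref{thm:fund} therefore applies to $\psi=\phi^{\langle k\rangle}$ with $f=(L\phi)^{\langle k\rangle}$. For $L\phi=0$ we obtain item 1.

On the Vaidya spacetime, the angular part of $L$ is $\Delta_{S^2}$, which commutes with $D_0$ and $D_4$. Commuting with these two fields produces no rotation, and the same argument gives item 2.

For item 3, we have $y=s$ and $\alpha=-2s\kappa$, so $\alpha$ is bounded away from zero on $\Hs_1$. On that hypersurface $D_4=-r\partial_r$ is tangent, $D_0\phi=-r\partial_r\phi_0-r\phi_1$, and
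\[
e(\phi^{\langle k\rangle})\simeq r^{2k}\sum_{|I|\le k+1}|D^I\phi|^2 .
\]
This gives the lower bound for $\E^k_{\Hs_1}$. For the upper bound, solve \eqref{normal} for $D_0^2\phi$ and argue by induction on the number of letters $D_0$. Each $D^I\phi|_{\Hs_1}$ becomes a combination, with bounded coefficients, of at most $|I|$ tangential derivatives of $\phi_0$, at most $|I|-1$ tangential derivatives of $r\phi_1$, and the $D^{I'}L\phi$ with $|I'|\le|I|-2$. The last terms vanish for a solution. \qed

\subsection{Proof of Theorem \ref{thm:crit}}\label{app:crit}

We use $\sigma=1$ and the full family, for which \eqref{symbol} implies (H1) and (H2). A subscript $\ell$ denotes projection on spherical harmonics of degree $\ell$, except in $P_\ell$, the Legendre polynomial, and in $\mu_\ell$ below.

\subsubsection{Reduction to finitely many flat problems}

Let $Z$ run over the words in $\mathcal Z=\{R\partial_R,D_1,\dots,D_4\}$. For $\gamma\in\N$, we write
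\begin{itemize}
\item $\psi\in Y^\gamma$ if, for each $Z$, $\E^\gamma_{\Hs_s}(Z\psi)$ and $\E^\gamma_{\Su_u}(Z\psi)$ are bounded in $s$ and $u$;
\item $f\in W^\gamma$ if, for each $Z$, $(Zf)^{\langle\gamma\rangle}$ is bounded in $L^2(\Hs_s,\dd u\,\dd\omega)$ for $0<s\le1$.
\end{itemize}
We have $Y^\gamma\subset W^\gamma$, and both spaces decrease with $\gamma$. They are stable under $\mathcal Z$, and under multiplication by $m$ and by smooth functions of $(s,\omega)\in[0,1]\times S^2$. Since $R=s/|u|$ and $D_0(Rf)=|u|^{-1}(R\partial_R+1)f$, we have $RW^\gamma\subset W^{\gamma+1}$. Hence
\begin{equation}\label{gain}
RQ:Y^\gamma\longrightarrow W^{\gamma+1}.
\end{equation}

\begin{lemma}
If $\psi$ has data in $X^\gamma$ and $L_0\psi\in W^\gamma$, then $\psi\in Y^\gamma$.
\end{lemma}
\begin{proof}
On $\Hs_1$, the words in $\mathcal Z$ generate all derivatives. So the last paragraph of Appendix \ref{app:high} gives $r^\gamma D^I\psi\in L^2(\Hs_1)$ for every $I$.

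We have $L_0=-r^3(\partial_t^2-\Delta_x)r^{-1}$. Let $X$ be a rotation, a boost $B_i=x_i\partial_t+t\partial_i$, or the dilation $t\partial_t+x\cdot\nabla_x=-D_4$, and put $\Gamma=rXr^{-1}$. Then $L_0\Gamma=r^3(X+c)r^{-3}L_0$ with $c=0$ or $2$. In our coordinates,
\[
B_i=\omega_i\big(D_4-(2-s)R\partial_R\big)+(1-s)\,\mathrm{grad}_{S^2}\omega_i .
\]
As $2-s\ge1$, the operators $\Gamma$ and $1$ span the same module as $\mathcal Z$ and $1$ over the smooth functions of $(s,\omega)$. Thus every product of operators $\Gamma$, applied to $\psi$, has finite energy $\E^\gamma_{\Hs_1}$ and a source in $W^\gamma$. Now use \eqref{comm} and \eqref{fwd} with $m=0$.
\end{proof}

By induction, $\phi^{(j)}\in Y^{\gamma+j}$. Put $\psi=\phi^{(0)}+\dots+\phi^{(n)}$. The difference $\phi-\psi$ has zero data, and by \eqref{gain},
\[
L(\phi-\psi)=RQ\phi^{(n)}\in W^{\gamma+n+1}\subset W^k .
\]
As in the lemma, its energy $\E^k_{\Hs_1}$ is finite. Rotations commute with $L$, so \eqref{comm} and \eqref{fwd} give
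\begin{equation}\label{rem}
\sup_s\E^k_{\Hs_s}\big(\nabla_{S^2}^q(\phi-\psi)\big)+\sup_u\E^k_{\Su_u}\big(\nabla^q_{S^2}(\phi-\psi)\big)<\infty\quad\text{for all }q.
\end{equation}

Next, $\phi$ is regular of order $k$ as soon as $\phi|_{\Su_{u_0}}\in\mathbb H^{k+1}$. To see this, let $1\le j\le k$, and suppose that all $\partial_R^i\nabla_{S^2}^q\phi$ with $i\le j$ are bounded in $L^2(\Su_u)$, locally in $u$. For $j=1$ this follows from \eqref{fwd}. Applying $\partial_R^j$ to the equation shows that
\[
\big(2N+(j+1)\partial_R(R^2F)\big)\,\partial_R^{j+1}\nabla^q_{S^2}\phi
\]
is a combination of these quantities with smooth coefficients. The flow of $N$ is smooth and preserves $\{R=0\}$. Integrating along it from $\Su_{u_0}$ gives the same bound for $i=j+1$.

Together with \eqref{rem}, this proves that $\phi$ is regular of order $k$ if and only if $g:=\psi|_{\Su_{u_0}}$ is in $\mathbb H^{k+1}$. Note that $g\in\mathbb H^1$ in any case.

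\subsubsection{An integral identity}

We show that $G_n=\mathcal Vg$, where
\begin{equation}\label{volterra}
(\mathcal Vg)_\ell(z)=\int_0^zP_\ell\Big(\frac{2R}z-1\Big)\partial_Rg_\ell(R)\,\dd R .
\end{equation}
The integrals in \eqref{G} converge absolutely. The first integrand is $O(|x|^{-5/2})$ by Sobolev's inequality. For the others, $Q\phi^{(j)}\in W^0$ and $R\,\dd u\,\dd R=su^{-2}\dd u\,\dd s$.

Let $p=P_\ell((v-t)/r)=P_\ell((v-u)R-1)$. On $\Delta_v$ its argument lies in $[-1,1]$, so $|p|\le1$. Legendre's equation gives $(2\partial_u\partial_R+\partial_RR^2\partial_R)p=\ell(\ell+1)p$. Therefore
\[
\eta=2p\,\partial_R\psi_\ell\,\dd R+\big(2p_u\psi_\ell-R^2(p\,\partial_R\psi_\ell-p_R\psi_\ell)\big)\dd u
\]
satisfies $\dd\eta=p\,(L_0\psi)_\ell\,\dd u\wedge\dd R$. We apply Stokes' theorem on $\Delta_v\cap\{u\ge u_1,\ R\ge\varepsilon\}$ and examine the five sides.
\begin{itemize}
\item On $t+r=v$ we have $\dd R=\frac12R^2\dd u$, and $\eta=(2p_u+R^2p_R)\psi_\ell\,\dd u=0$.
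\item On $R=\varepsilon$ we have $|\eta|\le C\varepsilon(|\psi_\ell|+|\partial_R\psi_\ell|)\,\dd u$. Since $\psi$ is locally $H^1$ up to $\scri$, the integral tends to $0$ along a sequence $\varepsilon\to0$.
\item On $u=u_1$ the integral is $O\big(|u_1|^{-1/2}\E_{\Su_{u_1}}(\psi)^{1/2}\big)$, which tends to $0$ as $u_1\to-\infty$.
\item On $u=u_0$ the integral tends to $2(\mathcal Vg)_\ell(z)$.
\item On $t=0$, in the variables $(t,r)$, we have $\eta=\big(p\,\partial_t\psi_\ell-\psi_\ell\,\partial_tp+\partial_r(p\psi_\ell)\big)\dd r$.
\end{itemize}
We obtain
\[
2(\mathcal Vg)_\ell=\phi_{0,\ell}(v)-\int_v^\infty\Big(P_\ell\Big(\frac vr\Big)\phi_{1,\ell}+\frac1rP_\ell'\Big(\frac vr\Big)\phi_{0,\ell}\Big)\dd r+\iint_{\Delta_v}p\,(L_0\psi)_\ell\,\dd u\,\dd R .
\]

By the Funk--Hecke formula, $(\mathcal A_cf)_\ell=P_\ell(c)f_\ell$. It follows that the integral of $f/|x|$ over $\{x\cdot\omega=v\}$ has components $2\pi\int_v^\infty P_\ell(v/r)f_\ell\,\dd r$. The integral of $\omega\cdot\nabla_x(f/|x|)$ has components
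\[
2\pi\Big(\int_v^\infty r^{-1}P'_\ell(v/r)f_\ell\,\dd r-f_\ell(v)\Big).
\]
This is obtained by differentiating in $v$ when $f$ has bounded support, and by dominated convergence for $f=\phi_0$. Since $L_0\psi=\sum_{j<n}RQ\phi^{(j)}$, we conclude that $\mathcal Vg=G_n$.

\subsubsection{Inversion of the integral operator}

The next lemma completes the proof of the theorem.

\begin{lemma}
Let $g\in\mathbb H^1$ be smooth on $(0,z_0]\times S^2$. Then $g\in\mathbb H^{k+1}$ if and only if $G=\mathcal Vg$ satisfies (a) and (b).
\end{lemma}
\begin{proof}
A function lies in $\mathbb H^k$ exactly when the norms of its components in $H^k\big((0,z_0);L^2(S^2)\big)$ are finite and $O(\ell^{-\infty})$. Polynomial losses in $\ell$ are therefore harmless. We recall that $|P_\ell^{(j)}|\le(1+\ell)^{2j}$ on $[-1,1]$.

Since $\mathcal V$ annihilates functions of $\omega$ alone, we may assume $g|_{z=0}=0$. Integration by parts gives
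\begin{equation}\label{conv}
G_\ell(z)=g_\ell(z)-2\int_0^1P_\ell'(2\xi-1)\,g_\ell(z\xi)\,\dd\xi .
\end{equation}
By Rodrigues' formula, for $\operatorname{Re}\nu>0$ this operator multiplies $z^\nu$ by
\[
\mu_\ell(\nu)=\nu\int_0^1P_\ell(2\xi-1)\xi^{\nu-1}\dd\xi=\prod_{i=1}^\ell\frac{\nu-i}{\nu+i}.
\]

Suppose $g\in\mathbb H^{k+1}$. Then \eqref{conv} and Minkowski's inequality give (a). Also $\partial_z^jG_\ell(0)=\mu_\ell(j)\,\partial_z^jg_\ell(0)$, and $\mu_\ell(j)=0$ for $1\le j\le\ell$. This is (b).

Conversely, assume (a) and (b). We have $\mu_\ell(j)\ne0$ for $\ell<j$. So, after subtracting from $g$ a polynomial in $z$ with finitely many harmonics, we may assume that $\partial_z^jG|_{z=0}=0$ for $j\le k$. Extend $g$ smoothly to $z>0$, with $g=0$ for large $z$, and extend $G$ by \eqref{volterra}. Put
\[
\|f\|_{(k)}=\sum_{j\le k+1}\|z^{-k-1}(z\partial_z)^jf\|_{L^2((0,\infty)\times S^2)} .
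\]
Then $\|G_\ell\|_{(k)}=O(\ell^{-\infty})$. On $(0,z_0)$ this is Hardy's inequality. For $z\ge z_0$, differentiating \eqref{volterra} shows that each $(z\partial_z)^jG_\ell$ is uniformly $O(\ell^{-\infty})$.

We have $g_\ell=O(z^{1/2})$. The Mellin transform of \eqref{conv} on the line $\operatorname{Re}\nu=1/4$ thus gives
\begin{equation}\label{ode}
\prod_{i=1}^\ell(z\partial_z-i)\,g_\ell=\prod_{i=1}^\ell(z\partial_z+i)\,G_\ell .
\end{equation}
The norm $\|\cdot\|_{(k)}$ corresponds to the line $\operatorname{Re}\nu=k+\frac12$, on which
\[
|\mu_\ell(\nu)|^{-1}\le\prod_{i=1}^\ell\frac{i+k+\frac12}{|i-k-\frac12|}\le C_k(1+\ell)^{2k+1}.
\]
Define $\tilde g_\ell$ by applying the multiplier $\mu_\ell^{-1}$ to $G_\ell$ on this line. It also solves \eqref{ode}, and $\|\tilde g_\ell\|_{(k)}=O(\ell^{-\infty})$ by Plancherel's theorem.

Hence $g_\ell-\tilde g_\ell$ is a polynomial in $z$. Its product with $z^{-k-1}$ is square integrable at infinity, so its degree is at most $k$. On such polynomials, the norms of $H^{k+1}(0,z_0)$ and $L^2(0,z_0)$ are equivalent, and the latter is $O(\ell^{-\infty})$. Therefore $g\in\mathbb H^{k+1}$.
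\end{proof}

\subsection{Proof of Corollary \ref{cor:sharp}}\label{app:sharp}

Item 1 is Theorem \ref{thm:crit} with $n=0$, applied to $m$ and to the zero mass function.

For item 2, let $b=k+\frac14$ and let $Y$ be a non-zero harmonic of degree $k$. Set
\[
\phi^{(0)}=|u|^{-b}\sum_{j=0}^kc_js^j\,Y,\qquad c_0=1,\quad c_{j+1}=\frac{j(j+1)-k(k+1)}{2(j+1)(j+1-b)}\,c_j .
\]
This solves $L_0\phi^{(0)}=0$, has data in $X^{k-1}$, and is a polynomial in $R$. By item 1, $\phi$ is regular of order $k$. But $\partial_R^k\phi^{(0)}=k!\,c_k|u|^{-1/4}Y$ with $c_k\neq0$, and this has infinite energy on $\scri$. By \eqref{rem}, so does $\partial_R^k\phi$.

For item 3, let $k-1<b<k-\frac12$ and take $\phi^{(0)}=|u|^{-b}/m(u)$. This flat solution is smooth up to $\scri$. Its data lie in $X^\gamma$ for every $\gamma<b-\frac12$, and in particular in $X^{k-2}$. So Theorem \ref{thm:crit} applies with $n=1$. Here $G_0=0$ and $Q\phi^{(0)}=2|u|^{-b}$, whence
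\[
G_1=\iint_{\Delta_v}R|u|^{-b}\,\dd u\,\dd R=v^{-b-1}\Big(\frac1{2(b+1)}+2\int_{|u_0|/v}^1\frac{\xi^{-b}}{(1+\xi)^2}\,\dd\xi\Big).
\]
Expand $(1+\xi)^{-2}$ at $\xi=0$. We find that $G_1$ is the sum of $C(b)v^{-b-1}$ and a function analytic in $1/v$ near $0$, where $C$ is the meromorphic continuation of
\[
\frac1{2(b+1)}+2\int_0^1\frac{\xi^{-b}}{(1+\xi)^2}\,\dd\xi,\qquad -1<b<1 .
\]
This expression is positive, so the zeros of $C$ are isolated in $\mathbb C$. We can thus choose $b$ as close to $k-\frac12$ as we wish with $C(b)\ne0$. Since $k<b+1<k+\frac12$, the function $z^{b+1}$ is not in $H^{k+1}(0,z_0)$. Condition (a) fails, and the Vaidya solution is not regular of order $k$. \qed

\end{document}
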